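# Deformations of Multiparameter Quantum $gl(N)$: A Short Proof of the Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal and Galindo found two series of essential, elementary, first order deformations of multiparameter quantum $gl(N)$. We prove their classification for all $N$ at once. Because of the Hecke condition, the braid relation has to be tested only on tensors with descending indices, and an elementary deformation is then subject to just one vector equation for each index. The cubic root of unity in the exceptional series comes from multiplying four of the resulting conditions. The same equations show that the elementary deformations span all the others, up to equivalence. Exactness follows by counting indices.

## 1. Introduction

The constant r-matrices of the simple Lie algebras were listed by Belavin and Drinfeld [1]. For $gl(N)$, the standard ones are quantized by the multiparameter R-matrix [2]. Frønsdal and Galindo [3] approached the others by deforming that R-matrix. Their main result, Theorem 4 of [3], says that the essential, elementary, first order deformations form a principal series and an exceptional series. The latter requires the Hecke parameter to be a cubic root of unity, and both consist of exact deformations.

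The argument in [3] passes through $N=2$, $N=3$ and $N=4$ before reaching general $N$. The analysis of the braid relation is reported there without the calculations, as it is in [4]. Later papers construct exact deformations by twisting [5, 6], but do not show that the list is complete. Solutions of the braid relation have been classified under other restrictions, for example for $GL(3)$ [7], or when the unordered pair of indices is conserved [8]. We know of no other proof of the full theorem.

The proof below uses no outside results. It rests on a single formula, Eq. (3.3), which is evaluated in Sections 4–6. The theorem is stated and assembled in Section 7. Section 8, which the proof does not need, compares the possible definitions of a deformation.

**Notes.** (1) Two misprints in the exceptional series of [3] are corrected in Section 7. (2) That a weight space of a tensor power is generated over the Hecke algebra by one ordered monomial is familiar from the work of Dipper and James [9]. Lemma 1 is an elementary identity for two quadratic operators, and no novelty is claimed for it. Skryabin [10, Section 4] also reduces the braid relation to a small set of test tensors, by another method and for a special class of operators in dimension 3. (3) The organization by weights has a classical counterpart in [4, Section 2].

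## 2. Multiparameter Quantum $gl(N)$ and Descending Words

Let $K$ be a field, let $a\in K$ with $a\neq0,\pm1$, and put $b=1-a$. Let $V$ have the basis $|1\rangle,\dots,|N\rangle$. Tensor products of basis vectors are written as words, $|xy\rangle$ and $|xyz\rangle$. For $t\in V\otimes V$ we write $|t\,m\rangle=t\otimes|m\rangle$ and $|m\,t\rangle=|m\rangle\otimes t$. The symbol $[x<y]$ is 1 if $x<y$ and 0 otherwise.

Given parameters with $q^{xy}q^{yx}=q^{xx}=1$, set $p_{xy}=a^{[x<y]}q^{xy}$. Thus the $p$'s are arbitrary, subject to
$$p_{xx}=1,\qquad p_{xy}p_{yx}=a\quad(x\neq y).\tag{2.1}$$
Multiparameter quantum $gl(N)$ is defined by the operator
$$P|xy\rangle=p_{xy}|yx\rangle+b[x<y]\,|xy\rangle.\tag{2.2}$$
It preserves the span $V_{xy}$ of $|xy\rangle$ and $|yx\rangle$, and it fixes $|xx\rangle$. For $x<y$ its eigenvectors in $V_{xy}$ are
$$s_{xy}=|xy\rangle+p_{xy}|yx\rangle,\qquad w_{xy}=|xy\rangle-q^{xy}|yx\rangle,\tag{2.3}$$
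with eigenvalues $1$ and $-a$. Hence $P$ satisfies the **Hecke condition** $P^2=bP+a$.

For any operator $S$ on $V\otimes V$, put $B(S)=S_{12}S_{23}S_{12}-S_{23}S_{12}S_{23}$. The **braid relation** is $B(S)=0$.

**Lemma 1.** Let $S$ have entries in a commutative $K$-algebra and satisfy $S^2=bS+a$. Then $B=B(S)$ satisfies
$$BS_{12}=(b-S_{23})B,\qquad BS_{23}=(b-S_{12})B.\tag{2.4}$$

**Proof.** With $X=S_{12}$ and $Y=S_{23}$ we have $BX+YB=XYX^2-Y^2XY=bB$. Interchanging $X$ and $Y$ gives the second identity. ∎

Call a word **descending** if its letters weakly decrease from left to right. On a descending pair, $P$ is a flip multiplied by a nonzero scalar. Every word is reached from its descending rearrangement by flips of adjacent descending pairs. Therefore:

> $(\ast)$ A subspace of $V^{\otimes3}$ that is stable under $P_{12}$ and $P_{23}$, and contains the descending words, is all of $V^{\otimes3}$.

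For example, both terms of $B(P)$ send a descending word $|xyz\rangle$ to $p_{xy}p_{xz}p_{yz}|zyx\rangle$. The kernel of $B(P)$ is stable by Lemma 1, so $P$ satisfies the braid relation.

## 3. Deformations

**Definition.** An operator $D$ on $V\otimes V$ is a **first order deformation** if $P+\epsilon D$ satisfies the Hecke condition and the braid relation modulo $\epsilon^2$. It is **trivial** if it is a linear combination of derivatives of $P$ with respect to the $q$'s and of commutators $[P,A\otimes1+1\otimes A]$, with $A\in\operatorname{End}V$. Otherwise it is **essential**. Two deformations are **equivalent** if their difference is trivial. A nonzero deformation is **elementary** if it maps one space $V_{ij}$ into one space $V_{kl}$ and annihilates all the other $V_{xy}$.

In the notation of [3], $D|ij\rangle=\sum (P_1)^{ij}_{kl}|kl\rangle$ and $p_{ij}=a\hat q^{ij}$.

**The equations.** To first order, the Hecke condition reads
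$$DP=(b-P)D.\tag{3.1}$$
On descending words this says
$$PD|xx\rangle=-aD|xx\rangle,\qquad D|xy\rangle=p_{yx}^{-1}(b-P)D|yx\rangle\quad(x<y).\tag{3.2}$$
Conversely, (3.2) implies (3.1), because $PD+DP-bD$ commutes with $P$. In particular, a solution of (3.1) is determined by the vectors $d_{xy}=D|xy\rangle$ with $x\geq y$.

Let $E$ be the coefficient of $\epsilon$ in $B(P+\epsilon D)$. It is a sum of six products. When they are applied to a descending word, every $P$ that acts before $D$ meets a descending pair. So, for $x\geq y\geq z$,
$$
\begin{aligned}
E|xyz\rangle={}&P_{12}P_{23}|d_{xy}\,z\rangle-p_{xz}p_{yz}|z\,d_{xy}\rangle\\
&+p_{xy}P_{12}|y\,d_{xz}\rangle-p_{yz}P_{23}|d_{xz}\,y\rangle\\
&+p_{xy}p_{xz}|d_{yz}\,x\rangle-P_{23}P_{12}|x\,d_{yz}\rangle .
\end{aligned}\tag{3.3}
$$

**Lemma 2.** A solution $D$ of (3.1) is a first order deformation if and only if (3.3) vanishes for all $x\geq y\geq z$.

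**Proof.** Apply Lemma 1 to $P+\epsilon D$ over $K[\epsilon]/(\epsilon^2)$, where $B=\epsilon E$. It shows that $\ker E$ is stable under $P_{12}$ and $P_{23}$. Now use $(\ast)$. ∎

**Weights.** Let $\delta_1,\dots,\delta_N$ be the standard basis of $\mathbb Z^N$, and give $|xy\rangle$ the weight $\delta_x+\delta_y$. A map from $V_{ij}$ to $V_{kl}$ then has weight
$$\lambda=\delta_k+\delta_l-\delta_i-\delta_j.$$
Since $P$ has weight zero, each homogeneous component of a first order deformation is again one.

If the pairs $\{i,j\}$ and $\{k,l\}$ overlap, $\lambda$ is zero or a root $\delta_u-\delta_v$. If they are disjoint, $\lambda$ is neither, and it determines both pairs. Trivial deformations have components only in weights of the first kind.

**Symmetries.** Two commuting involutions will reduce the number of cases.

- **Transposition** replaces $P$ and $D$ by their transposes. The new $P$ has the form (2.2) with $p'_{xy}=p_{yx}$. The pairs $\{i,j\}$ and $\{k,l\}$ are interchanged.
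- **Reversal** conjugates $P$ and $D$ by the flip $|xy\rangle\mapsto|yx\rangle$. The new $P$ has the form (2.2) with $p'_{xy}=p_{yx}$, for the opposite ordering of the letters. The two pairs are unchanged.

Both preserve the Hecke condition, the braid relation and triviality.

## 4. The Case of a Repeated Letter

Let $i<j$ and $k\leq l$. Suppose that $t=d_{ji}=\sum t_{uv}|uv\rangle$ is a nonzero vector of $V_{kl}$; the two pairs may overlap. We say that $uv$ *occurs* if $t_{uv}\neq0$. Put
$$\chi_m=\frac{p_{km}\,p_{lm}}{p_{im}\,p_{jm}},\qquad m=1,\dots,N.\tag{4.1}$$
On words with a repeated letter, (3.3) factorizes:
$$E|jji\rangle=(1-P_{23})\bigl(P_{12}|j\,t\rangle+p_{ji}|t\,j\rangle\bigr)\qquad\text{if }d_{jj}=0,\tag{4.2}$$
$$E|jii\rangle=(P_{12}-1)\bigl(P_{23}|t\,i\rangle+p_{ji}|i\,t\rangle\bigr)\qquad\text{if }d_{ii}=0.\tag{4.3}$$

**Lemma 3.**

(a) Let $d_{jj}=0$ and $l<j$. Then $E|jji\rangle=0$ if and only if $\chi_j=1$.

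(b) Let $d_{ii}=0$ and $i<k$. Then $E|jii\rangle=0$ if and only if $\chi_i=a$.

(c) Let $d_{ii}=0$, $k<i$ and $l\neq i$. Then $E|jii\rangle=0$ implies $\chi_i=1$. The converse holds if $k=l$.

**Proof.** In (a), the vector to which $1-P_{23}$ is applied in (4.2) is
$$\sum t_{uv}\,|u\rangle\otimes\bigl(p_{ji}|vj\rangle+p_{ju}|jv\rangle\bigr).$$
By (2.3), $P_{23}$ fixes it exactly when $p_{ju}=p_{vj}p_{ji}$ for each $uv$ that occurs. By (2.1), this is $\chi_j=1$.

In (b) and (c), the vector to which $P_{12}-1$ is applied in (4.3) is
$$\sum t_{uv}\bigl(p_{vi}|ui\rangle+p_{ji}|iu\rangle\bigr)\otimes|v\rangle+b\,|t'\,i\rangle,\qquad t'=\sum_{v<i}t_{uv}|uv\rangle.$$
The displayed terms have different last letters. So $E|jii\rangle=0$ exactly when $P$ fixes $t'$ and, for each $uv$ that occurs, also fixes $p_{vi}|ui\rangle+p_{ji}|iu\rangle$. By (2.3), the last requirement is

- $p_{vi}=p_{iu}p_{ji}$, that is $\chi_i=a$, if $u>i$;
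- $p_{ji}=p_{ui}p_{vi}$, that is $\chi_i=1$, if $u<i$.

In (b) we have $t'=0$ and $u>i$, and the claim follows.

In (c), suppose $E|jii\rangle=0$. Some $uv$ with $u<i$ must occur. Otherwise $l>i$, and $t'=t$ is a nonzero multiple of $|lk\rangle$, which $P$ does not fix. Hence $\chi_i=1$. For the converse, note that $t'$ is automatically fixed when $k=l$. ∎

## 5. The Case of Overlapping Pairs

**Proposition 1.** A first order deformation whose weight is zero or a root is trivial.

**Proof.** *Weight zero.* Each $d_{xx}$ is a multiple of $|xx\rangle$, so it vanishes by (3.2). For $i<j$, the derivative of $P$ with respect to $q^{ji}$ sends $|ji\rangle$ to $|ij\rangle$ and annihilates the other descending words. After subtracting multiples of these derivatives, we have $d_{ji}=c_{ji}|ji\rangle$ with $c_{ji}\in K$.

By (4.3), $P$ must fix $c_{ji}(|ji\rangle+p_{ji}|ij\rangle)$. Since $p_{ij}p_{ji}=a\neq1$, Eq. (2.3) forces $c_{ji}=0$. Thus $D$ has been reduced to zero.

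*Weight $\delta_k-\delta_x$.* Here $D$ maps $V_{xy}$ into $V_{ky}$ for every $y$, and annihilates the words that do not contain $x$. By transposition we may assume $k<x$. The product of the two symmetries preserves this assumption and replaces $p_{kx}$ by $p_{xk}$. Since $p_{kx}p_{xk}\neq1$, we may also assume $p_{kx}\neq1$.

Let $A$ send $|x\rangle$ to $|k\rangle$ and the other basis vectors to zero. The corresponding trivial deformation has the same weight as $D$. It sends $|xx\rangle$ to $(P-1)(|kx\rangle+|xk\rangle)$, which is a nonzero multiple of $w_{kx}$ because $p_{kx}\neq1$. By (3.2), $d_{xx}$ is also a multiple of $w_{kx}$. After a subtraction, $d_{xx}=0$.

Suppose that $D$ is still nonzero on some $V_{xy}$, with $y\neq x$. If $y<x$, apply Lemma 3(a) with $(i,j)=(y,x)$. If $y>x$, apply Lemma 3(c) with $(i,j)=(x,y)$. In both cases
$$1=\chi_x=\frac{p_{kx}p_{yx}}{p_{xx}p_{yx}}=p_{kx},$$
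a contradiction. ∎

## 6. The Case of Disjoint Pairs

Let $e^{xy}_{uv}$ send $|xy\rangle$ to $|uv\rangle$ and all other words to zero. For disjoint pairs $i\leq j$ and $k\leq l$, define
$$\Delta=e^{ji}_{kl}-\frac{p_{ij}}{p_{lk}}\,e^{ij}_{lk}=e^{ji}_{kl}-p_{ij}\,q^{kl}\,e^{ij}_{lk}.\tag{6.1}$$
If $i<j$, this is the unique solution of (3.1) of weight $\lambda$ with $d_{ji}=|kl\rangle$. That follows from (3.2), since $b-P=-aP^{-1}$ and $P^{-1}|kl\rangle=p_{lk}^{-1}|lk\rangle$.

**Proposition 2.** Let the pairs be disjoint, with $i<j$ and $k\leq l<j$. A nonzero first order deformation of weight $\lambda$ exists if and only if one of the following holds:

(A) $k=i+1$, $l=j-1$, and $\chi_m=a^{\delta_{mi}-\delta_{mk}}$ for all $m$;

(B) $k=l=i-1$, $j=i+1$, $a^3=1$, and $\chi_m=1$ for all $m$.

In either case the deformations of this weight are the multiples of $\Delta$.

**Proof.** Let $D$ be a nonzero solution of (3.1) of weight $\lambda$. Among the $d_{xy}$ with $x\geq y$, only $t=d_{ji}$ is nonzero. So (3.3) vanishes unless the word consists of $i$, $j$ and a third letter $m$. There is one equation for each $m$. Lemma 3 deals with $m=i$ and $m=j$, and three ranges remain.

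**(I) $m>j$.** Since $m$ exceeds both $k$ and $l$,
$$E|mji\rangle=(p_{mi}p_{mj}-p_{mk}p_{ml})\,|t\,m\rangle.$$
This vanishes if and only if $\chi_m=1$.

**(II) $i<m<j$.** The middle line of (3.3) gives
$$E|jmi\rangle=\sum t_{uv}\Bigl((p_{jm}p_{mu}-p_{mi}p_{vm})|umv\rangle+b\,p_{jm}[m<u]\,|muv\rangle-b\,p_{mi}[v<m]\,|uvm\rangle\Bigr).$$
In the three kinds of term, the middle letter is respectively equal to $m$, greater than $m$ and less than $m$. No two terms can therefore cancel. So the sum vanishes exactly when every $uv$ that occurs satisfies $u\leq m\leq v$ and $p_{jm}p_{mu}=p_{mi}p_{vm}$. By (2.1), this means
$$t\in K|kl\rangle,\qquad k\leq m\leq l,\qquad \chi_m=a^{-\delta_{mk}}.\tag{6.2}$$

**(III) $m<i$.** Here $E|jim\rangle=P_{12}P_{23}|t\,m\rangle-p_{im}p_{jm}|m\,t\rangle$. For arbitrary letters,
$$P_{12}P_{23}|uvm\rangle=p_{um}p_{vm}|muv\rangle+b[u<m]\,p_{vm}|umv\rangle+b[v<m]\,P_{12}|uvm\rangle.\tag{6.3}$$
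Every word in the last two terms begins with a letter less than $m$. Hence $\chi_m=1$ is necessary. It is also sufficient if $m\leq k$, since those terms are then absent. If $k=l<m$, the equation cannot hold, because $|kkm\rangle$ has a nonzero coefficient.

It remains to combine these conditions.

*Suppose $i<k$.* The range (II) is not empty. Its equations say that $t\in K|kl\rangle$, $k=i+1$, $l=j-1$, and $\chi_m=a^{-\delta_{mk}}$ for $i<m<j$. By (I), (III) and Lemma 3(a, b), the other equations say exactly that $\chi_i=a$, and that $\chi_m=1$ for $m<i$ and for $m\geq j$. This is (A).

*Suppose $k<i$.* By (I)–(III) and Lemma 3(a, c), the equations force $\chi_m=1$ for every $m$. But (2.1) gives the identity
$$\frac{\chi_k\,\chi_l}{\chi_i\,\chi_j}=\frac{(p_{kl}p_{lk})(p_{ij}p_{ji})}{a^4}=\begin{cases}a^{-2},&k<l,\\ a^{-3},&k=l.\end{cases}\tag{6.4}$$
As $a^2\neq1$, we must have $k=l$ and $a^3=1$. Now (III) excludes any letter strictly between $k$ and $i$, and (6.2) excludes any letter strictly between $i$ and $j$. This is (B).

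Conversely, under (B) the range (II) is empty, and all the other equations hold by (I), (III) and Lemma 3(a, c).

In both cases $t\in K|kl\rangle$, so $D$ is a multiple of $\Delta$. Lemma 2 completes the proof. ∎

## 7. The Classification in the General Case

**Definition.** A quadruple $(i\leq j;\ k\leq l)$ is **admissible** if it satisfies the conditions in one row of the table below and, with the vector $\nu\in\mathbb Z^N$ of that row,
$$q^{im}q^{jm}q^{mk}q^{ml}=a^{\nu_m},\qquad m=1,\dots,N.\tag{7.1}$$

| Row | Series | Conditions | $\nu$ |
|---|---|---|---|
| 1 | principal | $k+1=i\leq j=l-1$ | $\delta_i-\delta_j$ |
| 2 | principal | $i+1=k\leq l=j-1$ | $\delta_j-\delta_i$ |
| 3 | exceptional | $a^3=1,\ j=i+1,\ k=l=i-1$ | $\delta_j-\delta_i$ |
| 4 | exceptional | $a^3=1,\ j=i+1,\ k=l=j+1$ | $\delta_j-\delta_i$ |
| 5 | exceptional | $a^3=1,\ l=k+1,\ i=j=k-1$ | $\delta_i-\delta_k$ |
| 6 | exceptional | $a^3=1,\ l=k+1,\ i=j=l+1$ | $\delta_l-\delta_i$ |

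**Theorem** (Frønsdal and Galindo). Let $a\neq0,\pm1$.

(i) The essential, elementary, first order deformations of $P$ are precisely the nonzero multiples of the operators $\Delta$ of Eq. (6.1) that belong to admissible quadruples.

(ii) Every first order deformation is equivalent to exactly one linear combination of these operators.

(iii) For each of them, $P+\epsilon\Delta$ satisfies the Hecke condition and the braid relation identically in $\epsilon$. It is thus a formal and exact deformation.

**Proof.** (i) By Proposition 1 and the discussion of weights, an elementary deformation is essential if and only if its two pairs are disjoint. We cannot have both $i=j$ and $k=l$, by (3.2). So either the largest or the smallest of the four indices appears only once. Using reversal if necessary, we make it the largest. Using transposition if necessary, we make it $j$. Proposition 2 then applies.

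The positions in (A) and (B) are those of rows 2 and 3. Reversal preserves the position of row 2, and transposition exchanges it with row 1. Rows 4, 5 and 6 are carried to row 3 by reversal, by transposition and by their product, respectively. So the table contains all possible positions.

The first expression in (6.1) shows that each symmetry takes $\Delta$ to a nonzero multiple of the new $\Delta$. By (2.1), transposition replaces $\chi_m$ by $a^{\lambda_m}\chi_m$, and reversal replaces it by $a^{-\lambda_m}/\chi_m$. The conditions of Proposition 2 therefore become $\chi_m=a^{\mu_m}$, with $\mu$ as listed below. Moreover, by the definition of the $p$'s,
$$q^{im}q^{jm}q^{mk}q^{ml}=a^{n_m}/\chi_m,\qquad n_m=[k<m]+[l<m]-[i<m]-[j<m].$$

| Row | $\mu$ | $n$ |
|---|---|---|
| 1 | $\delta_j-\delta_l$ | $\delta_i-\delta_l$ |
| 2 | $\delta_i-\delta_k$ | $\delta_j-\delta_k$ |
| 3 | $0$ | $2\delta_i+\delta_j$ |
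| 4 | $-\lambda$ | $-\delta_j-2\delta_k$ |
| 5 | $-\lambda$ | $-2\delta_k-\delta_l$ |
| 6 | $0$ | $\delta_l+2\delta_i$ |

We have $n-\mu=\nu$ in rows 1 and 2, and $n-\mu\equiv\nu\pmod 3$ in the others. This gives (7.1).

(ii) Decompose the deformation by weight, and apply Proposition 1 and part (i). The operators $\Delta$ have distinct weights, in which trivial deformations have no component. Hence the combination is unique.

(iii) The operator $\Delta$ lowers by two the number of letters of a word that belong to $\{i,j\}$, and $P$ preserves that number. On words of length at most three, every product containing two factors $\Delta$ therefore vanishes. So neither relation has any term beyond the first order in $\epsilon$. ∎

Both series occur already for $N=3$. For any $c\neq0$, row 2 is realized by $(p_{12},p_{13},p_{23})=(c,c^2,c)$. When $a^3=1$, row 3 is realized by $(c,a^2/c,a/c^2)$.

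**Comparison with [3].** Parts (i) and (iii) are Theorem 4 of [3], and part (ii) is the spanning statement in its introduction. Rows 1 and 2 are Eqs. (7.1) and (7.2) of that paper, and rows 3 and 4 are the first line of its Eq. (7.3). Rows 5 and 6 correspond to the second line, where two corrections are needed. In the labelling of [3], they are:

1. The coefficients are related by $(P_1)^{kk}_{ji}=-q^{ij}(P_1)^{kk}_{ij}$, as Eq. (3.8) of [3] also requires.
2. For $k=j+1$ the exponent is $-(\delta_{mk}-\delta_{mj})$ rather than $-(\delta_{mk}-\delta_{mi})$. This agrees with the parameter conditions in Eq. (5.2) of [3].

## 8. Other Definitions of a Deformation

**Quantum $P$-algebras.** In [3], a deformation $S=P+O(\epsilon)$ with $S^2=bS+a$ is required to make the relation $a\,x\theta=\theta xS$ compatible with the relations of the quantum plane and anti-plane. This means that $S_{12}S_{23}$ maps the image of $S_{12}-1$ onto that of $S_{23}-1$, and that $S_{23}S_{12}$ maps the image of $S_{23}+a$ onto that of $S_{12}+a$.

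Both requirements follow from the braid relation. Conversely, they imply
$$(S_{23}+a)S_{12}S_{23}(S_{12}-1)=0,\qquad (S_{12}-1)S_{23}S_{12}(S_{23}+a)=0.$$
With $B=B(S)$, these equations read $BS_{12}=B$ and $BS_{23}=-aB$. Hence $B(B+a+a^2)=0$. The second factor is invertible because $B=O(\epsilon)$, so $B=0$. The definition in Section 3 is therefore equivalent to that of [3].

**The braid relation alone.** It is remarked in [3] that the Hecke condition need not be imposed. Here is the first order statement.

**Proposition 3.** If $P+\epsilon D$ satisfies the braid relation modulo $\epsilon^2$, then $D$ is the sum of a first order deformation and a linear combination of $P$ and $\partial P/\partial a$.

**Proof.** Put $S=P+\epsilon D$ and $H=PD+DP-bD$, so that $S^2-bS-a=\epsilon H$. The braid relation gives $P_{12}P_{23}H_{12}=H_{23}P_{12}P_{23}$. Thus $H$ commutes with the operators $L_{xm}$ defined by
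$$P_{12}P_{23}|t\,m\rangle=\sum_x|x\rangle\otimes L_{xm}t.$$

By (6.3), $L_{mm}$ multiplies $|uv\rangle$ by $p_{um}p_{vm}$. By reversal, $H$ also commutes with multiplication by $p_{mu}p_{mv}$. It therefore commutes with the product, which is multiplication by $a^{2-\delta_{mu}-\delta_{mv}}$. Since $1,a,a^2$ are distinct, $H$ preserves every $V_{uv}$. As $H$ commutes with $P$, the vectors $|xx\rangle$, $s_{xy}$ and $w_{xy}$ are eigenvectors of $H$.

For $x<y$, and for $z>y$ in the last two formulas, Eq. (6.3) gives
$$L_{xy}|xx\rangle=b\,s_{xy},\qquad L_{xz}w_{xy}=-ab\,w_{yz},\qquad L_{yz}w_{xy}=ab\,q^{xy}w_{xz}.$$
The first formula and its reversal show that $H$ has the same eigenvalue on $|xx\rangle$, $s_{xy}$ and $|yy\rangle$. The other two show that it has a single eigenvalue on all the $w$'s. So $H$ is a linear combination of $1$ and $P$.

The choices $D=P$ and $D=\partial P/\partial a$ preserve the braid relation to first order, and give $H=bP+2a$ and $H=1-P$. These two operators span all combinations of $1$ and $P$, since $a\neq-1$. A subtraction therefore makes $H=0$, which is (3.1). ∎
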